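# A SHORT PROOF OF THE POSITIVE PARTITION RELATIONS FOR $P_\kappa(\lambda)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa<\lambda$ be cardinals, with $\kappa$ regular and uncountable and $\lambda^{<\kappa}<\mathbf{cov}(\mathbf M_{\kappa,\kappa})$. Matet and Shelah proved that (a) $I_{\kappa,\lambda}^+\xrightarrow{\kappa}(I_{\kappa,\lambda}^+,\omega+1)^2$, (b) $I_{\kappa,\lambda}^+\xrightarrow{\kappa}[I_{\kappa,\lambda}^+]^2_{\kappa^+}$ for limit $\kappa$, and (c) $I_{\kappa,\lambda}^+\xrightarrow{\kappa}(I_{\kappa,\lambda}^+)^2$ for weakly compact $\kappa$. We derive all three from one short Baire category lemma, for every $\kappa$-complete fine ideal of cofinality less than $\mathbf{cov}(\mathbf M_{\kappa,\kappa})$. We also give a direct proof of the converse of (c).

*Mathematics Subject Classification:* 03E02, 03E17, 03E55.
*Key words and phrases:* $P_\kappa(\lambda)$, partition relation, covering for category.

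## 0. Introduction

Let $\kappa$ be a regular uncountable cardinal. Then $\kappa\to(\kappa,\omega+1)^2$ by a theorem of Erdős and Rado [ER], and the stronger relation $\kappa\to(\kappa)^2$ defines weak compactness. Matet ([M2], [M3]) extended both relations to colourings of $\kappa\times P_\kappa(\lambda)$. Matet and Shelah [MS] then considered whether a homogeneous set can be found inside a prescribed cofinal subset of $P_\kappa(\lambda)$. They obtained (a), (b) and (c) of the abstract, and showed that the hypotheses of (c) are necessary.

Their proofs have two stages. The first uses a two-cardinal dominating number to find a set that is homogeneous modulo the noncofinal ideal. For (a), this involves weak $\pi$-points, an almost disjointness number, and a system of maximal disjoint families of positive sets ([MS], Theorem 8.4 and Lemmas 10.1–10.4). For (b) and (c) it is quoted from [M5]; see also Corollary 9.2 and Fact 9.3 of the later paper [M6]. The second stage removes the exceptional pairs by means of the weak $\chi$-point property ([MS], Theorem 9.1, proved as Lemma 2.1 of [M1]).

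We show that the first stage can be omitted. The category argument of the second stage does not need *almost all* points to have the right colours over a bounded subset of $\kappa$. A *positive set* of such points is enough. In contrapositive form this is Lemma 2.1 below: if a colour occurs on every positive subset of $C$, then there are fewer than $\kappa$ points of $C$ such that almost every point of $C$ is joined in that colour to one of them. Each of the three relations follows in a few lines. No dominating number, selectivity property or maximal disjoint family is used.

The tools are classical. Genericity arguments for partition relations on $P_\omega(\lambda)$ go back to Galvin and to Jech and Shelah (see the introduction of [M4]), and the closest precedent for Lemma 2.1 is the weak $\chi$-point theorem just mentioned. Section 3 is a ramification argument in the manner of [ER], with the top point chosen first, as in proofs by elementary submodels [BauHT]. Sections 4 and 5 use the tree property and the pigeonhole principle in the usual way. The contribution of this note is the formulation of Lemma 2.1 and the shorter derivations it allows, together with the direct argument of Section 6.

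**From now on, $\kappa$ is a regular uncountable cardinal and $\lambda$ is a cardinal greater than $\kappa$.**

Section 1 fixes notation, and Section 2 contains the lemma. Sections 3, 4 and 5 prove Theorems 10.5, 13.1 and 14.1 of [MS], which are the general forms of (a), (c) and (b). Section 6, which is not needed for these, proves the characterization in Corollary 13.2 of [MS]. We use no result of [MS]. Only two textbook facts are quoted (Facts 3.1 and 4.1), and the first is not needed for (a), (b) or (c).

## 1. Ideals

For a set $X$, let $P_\kappa(X)$ be the set of its subsets of size less than $\kappa$. The ideal of noncofinal subsets of $(P_\kappa(\lambda),\subseteq)$ is denoted by $I_{\kappa,\lambda}$.

**An ideal on $P_\kappa(\lambda)$ is always assumed to be proper and $\kappa$-complete, and to include $I_{\kappa,\lambda}$.**

For such an ideal $H$, the sets not in $H$ are called *positive*, and they form $H^+$. The least size of a cofinal subfamily of $(H,\subseteq)$ is $cof(H)$. The sets $\{b: a\not\subseteq b\}$ for $a\in P_\kappa(\lambda)$ are cofinal in $I_{\kappa,\lambda}$, so
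$$cof(I_{\kappa,\lambda})\le\lambda^{<\kappa}.$$
Hence (a), (b) and (c) are the case $H=I_{\kappa,\lambda}$ of Theorems 3.2, 5.1 and 4.2 respectively, with $\theta=\omega$ in the first.

**Definition.** For $a\in P_\kappa(\lambda)$, put $\sigma(a)=\sup(a\cap\kappa)$. Write $a\prec b$ if $a\subseteq b$ and $\sigma(a)<\sigma(b)$. For $B\subseteq P_\kappa(\lambda)$, put
$$[B]^2_\kappa=\{(\sigma(a),b): a,b\in B\text{ and }\sigma(a)<\sigma(b)\}.$$

We take colourings to be defined on all of $\kappa\times P_\kappa(\lambda)$. This loses nothing, since a colouring of $[P_\kappa(\lambda)]^2_\kappa$ can be extended arbitrarily.

**Remark.** By the regularity of $\kappa$, the following sets are noncofinal, and so belong to every ideal on $P_\kappa(\lambda)$:

- $\{b:\sigma(b)<\gamma\}$, for $\gamma<\kappa$;
- $\{b: a\not\prec b\text{ for some }a\in x\}$, for $x\subseteq P_\kappa(\lambda)$ with $|x|<\kappa$.

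## 2. Covering for category

**Definition.** Give ${}^\kappa2$ the topology generated by the sets $O_p=\{g\in{}^\kappa2:p\subseteq g\}$, where $p$ is a partial function from $\kappa$ to $2$ of size less than $\kappa$. Then $\mathbf{cov}(\mathbf M_{\kappa,\kappa})$ is the least size of a family of dense open sets with empty intersection.

This agrees with the definition by unions of $\kappa$ nowhere dense sets, because any $\kappa$ dense open sets have a common point. Since $\kappa$ is regular, the sets $O_p$ with $p\in{}^\gamma2$ and $\gamma<\kappa$ form a base.

**LEMMA 2.1.** *Let $H$ be an ideal on $P_\kappa(\lambda)$ with $cof(H)<\mathbf{cov}(\mathbf M_{\kappa,\kappa})$, let $F$ be a function on $\kappa\times P_\kappa(\lambda)$, and let $C\subseteq P_\kappa(\lambda)$. Suppose that $\xi\in F''[B]^2_\kappa$ for every positive $B\subseteq C$. Then there are $x\in P_\kappa(C)$ and $N\in H$ such that for every $b\in C-N$, some $a\in x$ satisfies $a\prec b$ and $F(\sigma(a),b)=\xi$.*

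**Proof.** Suppose not, and put $T=\sigma''C$. Then for each $\gamma<\kappa$ the set
$$C_\gamma=\{b\in C: F(\alpha,b)\ne\xi\text{ for all }\alpha\in T\cap\gamma\}$$
is positive. Otherwise the conclusion would hold for any $x\in P_\kappa(C)$ with $\sigma''x=T\cap\gamma$, with $N=C_\gamma\cup\{b:a\not\prec b\text{ for some }a\in x\}$.

For $g\in{}^\kappa2$, let $B_g$ be the set of all $b\in C$ such that

1. $g(\sigma(b))=1$, and
2. $F(\alpha,b)\ne\xi$ for every $\alpha\in T\cap\sigma(b)$ with $g(\alpha)=1$.

Then $\xi\notin F''[B_g]^2_\kappa$, so it suffices to find $g$ with $B_g$ positive.

For $E\in H$, put $U_E=\{g: B_g\not\subseteq E\}$. This set is open, since whether $b\in B_g$ depends only on $g\restriction(\sigma(b)+1)$. It is also dense. Indeed, given $p\in{}^\gamma2$, choose $b\in C_\gamma-E$ with $\sigma(b)\ge\gamma$. Extend $p$ to the function $g$ that is $1$ at $\sigma(b)$ and $0$ at all other ordinals $\ge\gamma$. Then $b\in B_g-E$.

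As $cof(H)<\mathbf{cov}(\mathbf M_{\kappa,\kappa})$, some $g$ lies in $U_E$ for every $E$ in a cofinal subfamily of $H$. For this $g$, the set $B_g$ is positive, which is a contradiction. $\square$

**Remark.** The lemma allows $C\in H$, in which case one can take $x=\emptyset$ and $N=C$. Sections 3–5 use the hypothesis on $cof(H)$ only through this lemma.

## 3. $H^+\xrightarrow{\kappa}(H^+,\alpha)^2$

**Definition.** $H^+\xrightarrow{\kappa}(H^+,\alpha)^2$ asserts that for all $F:\kappa\times P_\kappa(\lambda)\to2$ and $A\in H^+$, some $B\subseteq A$ satisfies one of the following:

- $B$ is positive and $F$ is constantly $0$ on $[B]^2_\kappa$;
- $B$ is a $\prec$-chain of order type $\alpha$ and $F$ is constantly $1$ on $[B]^2_\kappa$.

The next fact is trivial for $\theta=\omega$, which is the case needed for (a).

**FACT 3.1.** ([EHMáR], Corollary 19.7) *If $\theta<\kappa$ is an infinite cardinal and $\kappa\to(\kappa,\theta)^2$, then $\mu^\tau<\kappa$ for all cardinals $\mu<\kappa$ and $\tau<\theta$.*

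**THEOREM 3.2.** *Let $H$ be an ideal on $P_\kappa(\lambda)$ with $cof(H)<\mathbf{cov}(\mathbf M_{\kappa,\kappa})$. Let $\theta=\omega$, or more generally let $\theta<\kappa$ be an infinite cardinal with $\kappa\to(\kappa,\theta)^2$. Then $H^+\xrightarrow{\kappa}(H^+,\theta+1)^2$.*

**Proof.** Fix $F$ and $A$, and assume that colour $1$ occurs on $[B]^2_\kappa$ for every positive $B\subseteq A$. Write $a\lhd b$ if $a\prec b$ and $F(\sigma(a),b)=1$. For each sequence $s$ of fewer than $\theta$ members of $A$, apply Lemma 2.1 to
$$C_s=\{b\in A: a\lhd b\text{ for all }a\in ran(s)\}.$$
This gives $x_s\in P_\kappa(C_s)$ and $N_s\in H$ such that every $b\in C_s-N_s$ has a $\lhd$-predecessor in $x_s$.

For $\beta<\theta$, let $S_\beta$ be the set of all $s\in{}^\beta A$ such that $s(\alpha)\in x_{s\restriction\alpha}$ for every $\alpha<\beta$. By induction, $|S_\beta|<\kappa$. Indeed, the members of $S_\beta$ take their values in $\bigcup\{x_t: t\in\bigcup_{\alpha<\beta}S_\alpha\}$, which has size less than $\kappa$ by regularity, and Fact 3.1 applies. So by $\kappa$-completeness we can pick
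$$b\in A-\bigcup\{N_s: s\in S_\beta,\ \beta<\theta\}.$$

Now choose $a_\beta\lhd b$ for $\beta<\theta$ by recursion. At stage $\beta$, the sequence $s=\langle a_\alpha:\alpha<\beta\rangle$ lies in $S_\beta$, and $b\in C_s-N_s$. Hence there is $a_\beta\in x_s$ with $a_\beta\lhd b$. Since $x_s\subseteq C_s$, we also have $a_\alpha\lhd a_\beta$ for all $\alpha<\beta$. Thus $\{a_\beta:\beta<\theta\}\cup\{b\}$ is a $\prec$-chain of type $\theta+1$, homogeneous in colour $1$. $\square$

## 4. $H^+\xrightarrow{\kappa}(H^+)^2$

**Definition.** $H^+\xrightarrow{\kappa}(H^+)^2$ asserts that for all $F:\kappa\times P_\kappa(\lambda)\to2$ and $A\in H^+$, there is a positive $B\subseteq A$ with $F$ constant on $[B]^2_\kappa$.

**FACT 4.1.** ([Ka], Theorem 7.8) *If $\kappa$ is weakly compact, that is, if $\kappa\to(\kappa)^2$, then $\kappa$ is inaccessible, and every tree of height $\kappa$ with levels of size less than $\kappa$ has a branch of length $\kappa$.*

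**THEOREM 4.2.** *Let $H$ be an ideal on $P_\kappa(\lambda)$ with $cof(H)<\mathbf{cov}(\mathbf M_{\kappa,\kappa})$. If $\kappa$ is weakly compact, then $H^+\xrightarrow{\kappa}(H^+)^2$.*

**Proof.** Suppose that $F$ and $A$ form a counterexample. For $\gamma<\kappa$ and $t\in{}^\gamma2$, put
$$A_t=\{b\in A:F(\alpha,b)=t(\alpha)\text{ for all }\alpha<\gamma\}.$$
The $t$ with $A_t$ positive form a tree under inclusion. Its levels are nonempty and of size less than $\kappa$, since $2^{|\gamma|}<\kappa$ and $H$ is $\kappa$-complete. So there is $f\in{}^\kappa2$ with $A_{f\restriction\gamma}$ positive for every $\gamma<\kappa$.

For $i<2$, apply Lemma 2.1 to the set $\{b\in A:f(\sigma(b))=i\}$ and the colour $1-i$, obtaining $x_i$ and $N_i$. Take $\gamma<\kappa$ with $\sigma''(x_0\cup x_1)\subseteq\gamma$. Pick $b\in A_{f\restriction\gamma}-(N_0\cup N_1)$, and let $i=f(\sigma(b))$. Then some $a\in x_i$ has $F(\sigma(a),b)=1-i$. But $\sigma(a)<\gamma$, so $F(\sigma(a),b)=f(\sigma(a))=i$, a contradiction. $\square$

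## 5. $H^+\xrightarrow{\kappa}[H^+]^2_\rho$

**Definition.** $H^+\xrightarrow{\kappa}[H^+]^2_\rho$ asserts that for all $F:\kappa\times P_\kappa(\lambda)\to\rho$ and $A\in H^+$, there is a positive $B\subseteq A$ with $F''[B]^2_\kappa\ne\rho$.

**THEOREM 5.1.** *Let $H$ be an ideal on $P_\kappa(\lambda)$ with $cof(H)<\mathbf{cov}(\mathbf M_{\kappa,\kappa})$. If $\kappa$ is a limit cardinal, then $H^+\xrightarrow{\kappa}[H^+]^2_{\kappa^+}$.*

**Proof.** Suppose that $F$ and $A$ form a counterexample. For each $\xi<\kappa^+$, apply Lemma 2.1 to $A$ and $\xi$, obtaining $x_\xi$ and $N_\xi$. There is $\gamma<\kappa$ such that $\sigma''x_\xi\subseteq\gamma$ for $\kappa^+$ many $\xi$. As $\kappa$ is a limit cardinal, we can choose a set $Z$ of such $\xi$ with $|\gamma|<|Z|<\kappa$. Pick $b\in A-\bigcup_{\xi\in Z}N_\xi$. Then $Z\subseteq\{F(\alpha,b):\alpha<\gamma\}$, which contradicts $|Z|>|\gamma|$. $\square$

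## 6. $I_{\kappa,\lambda}^+\xrightarrow[\kappa]{\kappa}(I_{\kappa,\lambda}^+;\kappa)^2$

In this section we prove the converse of (c). In [MS] it is obtained by comparing several cardinal invariants and applying Landver's theorem on the unequality number [L]. Here we construct a common point of the given dense open sets directly. Meeting dense sets on disjoint intervals is a standard device in this area (compare [B] and [L]). The idea of coding a large family into a cofinal set comes from Theorem 9.2 of [MS], and the first colouring below is the usual one for the $P$-point property (compare [BauTW]).

**Definition.** $I_{\kappa,\lambda}^+\xrightarrow[\kappa]{\kappa}(I_{\kappa,\lambda}^+;\kappa)^2$ asserts that for every $G:[\kappa]^2\to2$ and every cofinal $A\subseteq P_\kappa(\lambda)$, some $B\subseteq A$ satisfies one of the following:

- $B$ is cofinal and $G$ is constantly $0$ on $[\sigma''B]^2$;
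- $\sigma''B$ has order type $\kappa$ and $G$ is constantly $1$ on $[\sigma''B]^2$.

**THEOREM 6.1.** *These three statements are equivalent:*

**(i)** *$\kappa$ is weakly compact and $\lambda^{<\kappa}<\mathbf{cov}(\mathbf M_{\kappa,\kappa})$.*

**(ii)** $I_{\kappa,\lambda}^+\xrightarrow{\kappa}(I_{\kappa,\lambda}^+)^2$.

**(iii)** $I_{\kappa,\lambda}^+\xrightarrow[\kappa]{\kappa}(I_{\kappa,\lambda}^+;\kappa)^2$.

**Proof.** (i) $\to$ (ii): This is Theorem 4.2 with $H=I_{\kappa,\lambda}$.

(ii) $\to$ (iii): Colour $(\alpha,b)$ by $G(\alpha,\sigma(b))$ when $\alpha<\sigma(b)$, and note that $\sigma''B$ has order type $\kappa$ for every cofinal $B$.

(iii) $\to$ (i): Taking $A=P_\kappa(\lambda)$ gives $\kappa\to(\kappa)^2$. So $\kappa$ is weakly compact, and hence inaccessible. Let $U_d$ for $d\in P_\kappa(\lambda)$ be dense open subsets of ${}^\kappa2$. We must show that they have a common point.

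Call a function $w:[\gamma,\delta)\to2$ with $\gamma<\delta<\kappa$ a *block starting at* $\gamma$. For each $c\in P_\kappa(\lambda)$ there is a block $v_c$ starting at $\sigma(c)$ such that
$$O_{v_c}\subseteq U_d\quad\text{for all }d\subseteq c.$$
To construct it, begin with any block starting at $\sigma(c)$, and run through the fewer than $\kappa$ pairs $(t,d)\in{}^{\sigma(c)}2\times P(c)$. At step $(t,d)$, lengthen the current block $v$ so that $O_{t\cup v}\subseteq U_d$. Take unions at limit steps and at the end.

There are $\kappa$ blocks in all. List them as $w_\beta:[\gamma_\beta,\delta_\beta)\to2$ for $\beta<\kappa$, with each block listed $\kappa$ times. For each $c$, choose $\beta(c)>\sigma(c)$ with $w_{\beta(c)}=v_c$. The set
$$A=\{c\cup\{\beta(c)\}:c\in P_\kappa(\lambda)\}$$
is cofinal, and it has the following property.

$(*)$ *If $B\subseteq A$ is cofinal and $d\in P_\kappa(\lambda)$, then there is $\beta\in\sigma''B$ with $\gamma_\beta\ge\sigma(d)$ and $O_{w_\beta}\subseteq U_d$.*

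Indeed, take $a=c\cup\{\beta(c)\}$ in $B$ with $d\prec a$. Then $\beta(c)=\sigma(a)>\sigma(d)$, so $d\subseteq c$, and $\beta=\beta(c)$ works.

Apply (iii) to $A$, giving a pair $\alpha<\beta$ colour $1$ exactly when $\gamma_\alpha>\gamma_\beta$. No infinite set is homogeneous in colour $1$. So there is a cofinal $B\subseteq A$ such that $\beta\mapsto\gamma_\beta$ is nondecreasing on $\sigma''B$. By $(*)$ this map is unbounded on $\sigma''B$, and therefore on every subset of $\sigma''B$ of order type $\kappa$.

Now apply (iii) to $B$, giving a pair $\alpha<\beta$ colour $1$ exactly when $\gamma_\beta<\delta_\alpha$. If $Y\subseteq\sigma''B$ is homogeneous in colour $1$, then $\gamma_\beta<\delta_{\min Y}$ for all $\beta\in Y$, so $Y$ cannot have order type $\kappa$. Hence there is a cofinal $B'\subseteq B$ such that $\delta_\alpha\le\gamma_\beta$ for all $\alpha<\beta$ in $\sigma''B'$. The blocks $w_\beta$ for $\beta\in\sigma''B'$ have disjoint domains, so some $g\in{}^\kappa2$ extends them all. By $(*)$ applied to $B'$, this $g$ belongs to every $U_d$. $\square$
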